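# Over-Universality of All Entropy-Based Measures of Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crutchfield, Feldman, and Shalizi argued that no function of disorder measures structural complexity. We prove that the same holds for any function of the Shannon and Rényi entropies of all finite sets of sites. For each $e>0$ we construct mixing three-letter processes that agree in all these entropies and have excess entropy $e$, while their statistical complexities fill the interval $[e,\infty]$. No larger range is possible. We then give nearest-neighbor $q$-state chains that agree at every temperature but store $1$ bit and $\log q$ bits. We also give two binary processes that agree although one has finite and the other infinite statistical complexity.

---

In Ref. [1], Crutchfield, Feldman, and Shalizi examine the complexity measures of Ref. [2],
$$\Gamma_{\alpha\beta}=\Delta^\alpha(1-\Delta)^\beta,\qquad \Delta=S/S_{\max}, \tag{1}$$
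where $S$ is the entropy. Following Ref. [3], they call these measures *over-universal*: systems with the same disorder $\Delta$ receive the same value, however differently they are organized. A natural remedy is to use more entropies than one. We show that using all of them does not help.

A *process* is a stationary law on sequences $(X_t)_{t\in\mathbb Z}$ over a finite alphabet, and $P_A$ is its marginal on a finite set $A\subset\mathbb Z$. Call two processes *isospectral* if, for every $A$, their lists of probabilities $P_A(\sigma)$ are rearrangements of each other. Call a measure *spectral* if it agrees on isospectral processes. Any function of the Shannon, Rényi, or Tsallis entropies of the marginals is spectral, whether or not the sets are contiguous. This includes the entropy rate, all conditional mutual informations, and Eq. (1) with $S_{\max}$ fixed. It also includes the excess entropy
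$$\mathbf E=I[X_{<0};X_{\ge0}]=\lim_{L\to\infty}\,[2H(L)-H(2L)],$$
where $H(L)$ is the entropy of $L$ consecutive sites. Logarithms are base two.

We compare these measures with the memory a process stores. A variable *screens* if the past $X_{<0}$ and the future $X_{\ge0}$ are independent given it. The causal state is the conditional law of the future given the past, and its entropy is the statistical complexity $C_\mu$ [4]. The causal state screens, and it is determined by every function of the past that screens [5]. Let $G$ be the infimum of $H[W]$ over all discrete screening variables $W$, which is the common entropy [6] of past and future. The state of any hidden Markov model of the process screens, so $G$ bounds the state entropy of all such models from below. By data processing,
$$\mathbf E\le G\le C_\mu. \tag{2}$$

Several earlier results go beyond Ref. [1]. Time reversal preserves block entropies but can change $C_\mu$ [7], and can turn two causal states into countably many [8]. However, it need not preserve the entropies of noncontiguous sets, and it never changes $G$. The closest work is that of James and Crutchfield [9], who use parity constraints to build finite collections of variables with identical entropies and different dependencies. Their three-variable pair has the same common entropy and the same minimal-sufficient-statistic information. Ref. [10] gives finite examples with equal entropies and different memory costs for a decision task. To our knowledge, none of these separates stationary processes by memory while matching every marginal. We borrow the use of parity from Ref. [9], and heavy-tailed constructions like ours appear in Ref. [11].

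First, the spectral data can leave the memory as uncertain as Eq. (2) allows.

**Theorem 1.** *For every $e>0$ there is a family of mutually isospectral, mixing, three-letter processes with $\mathbf E=e$, such that for every $c\in[e,\infty]$ some member has $G=C_\mu=c$. Its time reversal also has $C_\mu=c$.*

This has three consequences:

1. Every spectral measure is constant on a family whose memory ranges from $e$ to infinity. No spectral upper bound on $C_\mu$ is finite there, however small $e$ is, and no spectral lower bound improves on $\mathbf E$.
2. The effect does not depend on using causal states or on the direction of time. The least state entropy of any hidden Markov model, unifilar or not, is also $c$.
3. The range is optimal, since $\mathbf E$ is spectral and Eq. (2) holds. The case $e=0$ is excluded because it forces independent sites and $C_\mu=0$.

*Proof.* A site is either vacant or occupied by a spin $\pm1$. Cover $\mathbb Z$ by a stationary sequence of independent tiles. With probability $1-\eta$ a tile is one vacant site. With probability $\eta p_k$, where $p_k\propto k^{-3}$ for $k\ge k_0\ge1$, it is a *molecule* of type $k$. This has $6k+6$ sites and occupancy pattern
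$$1\;0^k\;1\,0\;\;a_10\cdots a_k0\;\;b_10\cdots b_k0\;\;1\;0^k\;1\,1, \tag{3}$$
where the $a_i$ and $b_i$ are independent fair bits. Fix integers $0\le m_k\le k$. The spins of a molecule are uniform subject to their product being
$$s=(-1)^{\sum_{i\le m_k}a_ib_i}. \tag{4}$$
Members of the family differ only in the sequence $(m_k)$. The mean tile length $\bar\ell$ is finite and one tile has length one, so each member is mixing by the renewal theorem. Write $\rho=\eta/\bar\ell$ for the density of molecules.

*Spectra.* Let $M$ be the set of occupied sites, and identify each molecule with its set $D$ of occupied sites. If a configuration $\sigma$ on $A$ has occupied set $O$, then
$$P_A(\sigma)=2^{-|O|}\Big\langle \mathbf 1\{M\cap A=O\}\prod_{D\subset A}\Big(1+s(D)\prod_{t\in D}\sigma_t\Big)\Big\rangle. \tag{5}$$
The average is over occupancy patterns, and the outer product is over the molecules contained in $A$. A molecule with an unobserved spin imposes no condition.

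Say that a set $D$ with pattern (3) *occurs in* $O$ if $O\cap[\min D,\max D]=D$. Every molecule contributing to Eq. (5) occurs in $O$. Call $\max D-1$ the *anchor* of $D$.

The anchor $t$ of one occurrence belongs to no other. Indeed, $t+1\in O$ and $t-1\notin O$, and the only site of an occurrence with both properties is its anchor. The distance from $t$ to the preceding element of $O$ then fixes $k$, and hence the occurrence.

Now reverse the spin at the anchor of every occurrence $D$ in $O$ with $s(D)=-1$. This permutes the configurations with occupied set $O$, and it turns Eq. (5) into the same expression with $s\equiv1$. Thus every member is isospectral to the one with all $m_k=0$.

*Position.* Define a variable $Z$ describing the cut between sites $-1$ and $0$. At a tile boundary, set $Z=\circ$. Otherwise the cut splits a molecule of type $k$, with $j$ sites on the left and $j'$ on the right. Set $Z=(\text{opening},j)$ if the left part has only one occupied site. Set $Z=(\text{closing},j')$ if the right part has no occupied site before the molecule's last two. In all other cases set $Z=(k,j)$.

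The past and the future each determine $Z$. The occupancy pattern $011$ appears only at the end of a molecule, and almost surely it appears on both sides of the cut. From it the tiling can be read in either direction, since the first or last gap of a molecule gives its type. Reading toward the cut from the left yields $j$ and, except in the opening case, $k$. Reading from the right yields $j'$ and, except in the closing case, $k$. Since $j+j'=6k+6$, either reading gives $Z$.

*Memory.* Given $Z=\circ$, past and future are independent. Fix any other value $z$. Let $n=n(z)$ count the indices $i\le m_k$ with $a_i$ on the left and $b_i$ on the right; in the opening and closing cases $n=0$. Collect these bits in vectors $\mathbf a,\mathbf b\in\mathbb F_2^n$. Let $\xi\in\mathbb F_2$ be the number of negative spins in the left part, plus those terms $a_ib_i$ of Eq. (4) that lie wholly on the left. Define $\zeta$ likewise on the right. The constraint (4) becomes
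$$\xi+\zeta=\mathbf a\cdot\mathbf b. \tag{6}$$

Suppose this one constraint is dropped. Then past and future are independent given $Z=z$. Moreover $(\mathbf a,\xi)$ and $(\mathbf b,\zeta)$ are each uniform on $\mathbb F_2^{n+1}$, because each part contains a spin. The true conditional law is this product law multiplied by twice the indicator of Eq. (6), and it has the same two marginals. Past and future therefore share exactly one bit given $Z=z$, so
$$\mathbf E=H[Z]+\Pr(Z\ne\circ). \tag{7}$$
It also follows that $(Z,\mathbf a,\xi)$ is a function of the past that screens. Its entropy is $\mathbf E+\langle n\rangle$, where $n(\circ)=0$. By symmetry, $(Z,\mathbf b,\zeta)$ is a screening function of the future with the same entropy.

No screening variable $W$ does better. Given $W$, the variable $Z$ is independent of itself, so $Z$ is a function of $W$. Fix a value of $W$ for which $Z=z\neq\circ$. The pairs $(\mathbf a,\xi)$ and $(\mathbf b,\zeta)$ are then independent, and every combination from their two supports obeys Eq. (6). Thus $\mathbf a$ fixes $\xi$ and $\mathbf b$ fixes $\zeta$. Adding four instances of Eq. (6) gives $(\mathbf a+\mathbf a')\cdot(\mathbf b+\mathbf b')=0$. The differences on the two sides span orthogonal subspaces, so the product of the supports has at most $2^n$ points. This is the standard rectangle bound for the inner product [12].

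Given only $Z=z$, the two pairs are jointly uniform on $2^{2n+1}$ points. Hence $H[W|Z=z]\ge n+1$, and $H[W]\ge\mathbf E+\langle n\rangle$.

Exactly $2k$ cuts separate $a_i$ from $b_i$, and each has probability $\rho p_k$. In both time directions, therefore,
$$G=C_\mu=\mathbf E+2\rho\sum_k m_k\,k\,p_k. \tag{8}$$

*Range.* The last term of Eq. (8) is an arbitrary subseries of the series in which $2\rho kp_k\propto k^{-2}$ is repeated $k$ times. That series diverges and its terms tend to zero. Greedy selection thus produces any sum in $[0,\infty]$.

It remains to arrange $\mathbf E=e$. We have $\Pr(Z=\circ)=1/\bar\ell$. For $z\ne\circ$ we have $\Pr(Z=z)=\rho q_z$, where $q_z\le1$ does not depend on $\eta$. The $q_z$ arise by grouping the weights $p_k$, each repeated $6k+5$ times. So $\sum q_z$ and $\sum q_z\log(1/q_z)$ are finite. By Eq. (7), $\mathbf E$ is finite and continuous in $\eta$, and it tends to zero as $\eta\to0$. No value of $Z$ has probability above $1/\bar\ell$, so at $\eta=1/2$ we have $\mathbf E\ge\log\bar\ell\ge\log 3k_0$. Choose $k_0$ with $\log3k_0>e$ and apply the intermediate value theorem. ∎

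Second, the failure occurs in thermal equilibrium, and varying the temperature does not expose it. Ref. [1] recalls that nearest-neighbor Ising chains have $C_\mu=H(1)$. With more spin states, a chain obeying this formula can be isospectral to one that stores a single bit.

**Theorem 2.** *Let $q\ge16$ be a multiple of four. There are two translation-invariant nearest-neighbor Hamiltonians for $q$-state spins whose Gibbs states are isospectral at every temperature $0<T<\infty$. At all these temperatures one has $C_\mu=1$ and the other has $C_\mu=H(1)=\log q$.*

*Proof.* Put $n=q/4$ and write a spin as $x=(u,v,c)$, with $u,v=\pm1$ and $1\le c\le n$. Assign to each $x$ a vector $w_x\in\{\pm1\}^n$ that changes sign when $v(x)$ is reversed. Set
$$\mathcal H=-\sum_tK(x_t,x_{t+1}),\qquad K(x,y)=u(y)\,w_x(c(y)).$$
The rows of $K$ sum to zero because of the factor $u(y)$. Its columns sum to zero because $w_x$ is odd in $v(x)$. Also $K^2=0$, since $K(x,y)$ does not depend on $v(y)$ while $K(y,z)$ is odd in it.

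Let $\tau=\tanh(1/T)$, and let $\mathbb J$ be the all-ones matrix. The Gibbs state is the Markov chain with uniform marginal and transition matrix $(\mathbb J+\tau K)/q$. The square of this matrix is $\mathbb J/q$, so
$$P_A(\sigma)=q^{-|A|}\prod_{t:\ t,\,t+1\in A}\big(1+\tau K(\sigma_t,\sigma_{t+1})\big).$$
Each row of $K$ has equally many entries $+1$ and $-1$. If $A$ contains $b$ bonds, exactly $q^{|A|}2^{-b}\binom bj$ configurations therefore have $j$ positive bonds. The list of probabilities is thus the same for every choice of $w$.

Two pasts predict the same future exactly when their last spins have the same vector $w_x$. Taking $w_x=v(x)(1,\dots,1)$ gives $C_\mu=1$. For $n\ge4$ there are $2^{n-1}\ge2n$ antipodal pairs of sign vectors, so the $w_x$ can instead be made all distinct. This gives $C_\mu=\log q$. ∎

The value $\log q$ is the largest possible for a nearest-neighbor chain. The common excess entropy tends to one bit as $T\to0$, so in that limit the two chains reach both ends of the interval $[\mathbf E,H(1)]$.

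Third, one might hope that two-state spins are exempt. For finitely many binary variables, the marginal entropies determine the joint law up to finitely many possibilities [13]. Nevertheless, the gap in memory can still be infinite.

**Theorem 3.** *There are two isospectral ergodic binary processes, one with $C_\mu<\infty$ and the other with $C_\mu=\infty$.*

The proof has two ingredients. One is a pair of finite distributions with equal spectra, of which one needs almost no memory and the other needs a full bit. The other is an encoding that lets us place many copies in a stationary sequence without disturbing the spectra.

*The finite pair.* Let $r\ge2$ and $N=2^r$. Let $x$ and $y$ be blocks of $r+1$ bits, whose first $r$ bits spell integers $i$ and $j$ respectively. Let $\chi=\pm1$ denote the parity of a block, and put $\theta=\chi(x)\chi(y)$. Define weights
$$V=\begin{cases}j+1,& i\ne0,\\ (N+1)(1+\theta)/2,& i=0,\ j\ne0,\\ (1+\theta)/2,& i=j=0,\end{cases}\qquad V'=V-\theta.$$
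Normalizing gives distributions $Q$ and $Q'$.

Each triple $(i,j,\theta)$ represents two configurations. On the triples with $i=j=0$, both $V$ and $V'$ take the values $0$ and $1$. On the rest, both take each of $1,\dots,N$ exactly $2(N-1)$ times, and each of $0$ and $N+1$ exactly $N-1$ times. So $Q'$ is a rearrangement of $Q$. Their proper marginals are equal, because summing over any one bit annihilates $\theta$.

For either set of weights, the sum over $y$ is $N(N+1)$ if $i\ne0$ and $N^2$ if $i=0$. Hence $\chi(x)$ is a fair bit and $\Pr(i=0)\le1/N$. Under $Q$, the law of $y$ given $x$ depends only on $U=\chi(x)\mathbf 1\{i=0\}$, and
$$H[U]\le(r+3)/N. \tag{9}$$
Under $Q'$, direct summation gives
$$\langle\chi(y)\,|\,x\rangle=\begin{cases}-2\chi(x)/(N+1),& i\ne0,\\ (1-2/N)\,\chi(x),& i=0.\end{cases} \tag{10}$$
These four values are distinct for $N\ge4$. So under $Q'$ the law of $y$ given $x$ determines $\chi(x)$.

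A *frame* of type $r$ consists of $N$ independent pairs in the order $x^1\cdots x^Ny^1\cdots y^N$. It has $m=2N(r+1)\le2^{2r+1}$ bits. Every marginal of a $Q'$-frame is a rearrangement of the corresponding marginal of a $Q$-frame.

*The encoding.* Fix a cyclic word $\omega$ of length $B$, a multiple of three, over the symbols $0,1,*,g_0,g_1$, with the following property.

(R) For any distinct nonzero shifts $\delta,\delta'$ modulo $B$, every triple of symbols appears as $(\omega_t,\omega_{t+\delta},\omega_{t+\delta'})$ for some $t$ in each third of $[0,B)$.

A uniformly random word has this property with positive probability when $B$ is large. Each set $\{t,t+\delta,t+\delta'\}$ meets at most six others, so each third supplies at least $B/21$ disjoint ones. Each of the at most $375B^2$ requirements therefore fails with probability at most $(1-5^{-3})^{B/21}$.

A *cell* is an interval of $B$ sites labeled by $\omega$, and its *offset* is its starting position modulo $B$. The sites labeled $g_c$ form its *channel* $c$. A *pin* is a set of sites with a prescribed sum modulo two. Each site of a cell labeled $0$ or $1$ is pinned to that value.

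For each binary string, called an *address*, we define a *glyph*. This is an interval containing disjoint pins and one further disjoint set, its *data set*. For the empty address the glyph is a single site, which is its data set. To prefix the letter $c$ to an address, replace every site by a cell. Replace each old pin, and the data set, by the union of channel $c$ over the corresponding cells, and add the cells' own pins. An address of length $d$ gives a glyph of length $B^d$.

**Lemma.** *Place finitely many glyphs on $\mathbb Z$, any two differing in address or position, with no address a proper prefix of another. Call a set visible if it lies in a given finite set $A$. Suppose the visible pins can all be satisfied. Then, for a uniformly chosen configuration on $A$ satisfying them, the parities of the visible data sets are independent fair bits.*

*Proof of the Lemma.* We use induction on the greatest address length. If one address is empty then all are, and the data sets are distinct single sites. Otherwise every glyph is a union of cells.

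Consider a visible channel $c$ of one such cell $C$. Any glyph that meets the middle third of $C$ has length at least $B$, so it covers the first or the last third. Suppose two glyphs cover the same third, with offsets differing from each other and from that of $C$. Applying (R) to $(g_c,0,1)$ gives a site of $A$ pinned to both values, which is excluded. So at most two offsets other than that of $C$ occur on the middle third.

Applying (R) to $(g_c,*,*)$ now gives a site of our channel that lies in no other channel and in no cell's own pin. Every visible channel has such a site. Hence, given the cells' own visible pins, the parities of the visible channels are independent fair bits.

Every remaining pin or data set is a union of channels, and it is visible exactly when they all are. Sort the glyphs into classes by offset and by first letter of address. Different classes use different channels. Within a class, regard each channel as a single site. The glyphs become distinct glyphs with their first letter deleted, and still no address is a proper prefix of another. The induction hypothesis applies to each class. ∎

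*Proof of Theorem 3.* A tile of type $r\ge2$ consists of a header of $r+1$ cells followed by $m$ *long* glyphs. The $\nu$th long glyph, $0\le\nu<m$, has as its address $1^r0$ followed by $\nu$ written with $2r+1$ binary digits. The tile length is $\ell_r=(r+1)B+mB^{3r+2}$, so $\log\ell_r=O(r)$.

Each cell of the tile is also regarded as a glyph with address $0$. Its data parity, called the *control bit*, is set to $1$ in the first $r$ cells and to $0$ in all others. The data parities of the long glyphs spell a random frame of type $r$. Subject to these values and the pins, the bits of the tile are uniform. Long glyphs use only channel $1$, so the constrained sets are pairwise disjoint.

Choose tiles independently, type $r$ with probability proportional to $2^{-r}/\ell_r$, and take the stationary version. This renewal process is ergodic. The origin lies in a tile of type $r$ with probability $w_r=2^{1-r}$, at a uniform position. Let $P$ use $Q$-frames and $P'$ use $Q'$-frames.

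*Spectra.* Condition on the tiling $\mathcal T$, meaning the types and positions of the tiles. Since the constrained sets are disjoint, only the visible ones affect $A$. Thus
$$P_A(\sigma|\mathcal T)=\kappa\;\mathbf 1\{\text{visible pins and control bits hold}\}\prod_\lambda F_\lambda(f_\lambda(\sigma)).$$
Here $\lambda$ runs over the tiles meeting $A$, the vector $f_\lambda$ lists the parities of the visible data sets of its long glyphs, and $F_\lambda$ is the corresponding frame marginal. The constant $\kappa$ depends only on $A$ and $\mathcal T$.

For an integer $d\ge1$, take independent tilings $\mathcal T_1,\dots,\mathcal T_d$. Then
$$\sum_\sigma P_A(\sigma)^d=\Big\langle\sum_\sigma\prod_{h=1}^dP_A(\sigma|\mathcal T_h)\Big\rangle. \tag{11}$$
Fix the tilings, and consider all their glyphs that meet $A$. If the visible pins conflict, the inner sum vanishes for both $P$ and $P'$. Otherwise the Lemma applies. A long glyph's address and position determine its tile, so distinct tiles contribute independent uniform vectors $f_\lambda$, which are also independent of the visible control parities. The inner sum is therefore
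$$\kappa'\prod_\lambda\sum_fF_\lambda(f)^{d_\lambda}.$$
The product is over distinct tiles, $d_\lambda$ counts the tilings containing $\lambda$, and $\kappa'$ does not depend on the frame law.

Each factor is unchanged when $Q$ is replaced by $Q'$. So Eq. (11) is the same for $P$ and $P'$ for every $d$. Power sums determine a finite list up to order, and the two processes are isospectral.

*Memory of $P$.* By (R), any two offsets have conflicting pins in every period, so the past determines the grid of cells. It then determines the control bits of all completed cells. These give the position of the cut in its tile and, once the header is complete, the type.

Call a frame bit *known* if its data set lies in the past. The law of the future is fixed by the position and type information just described, together with the following functions of the past:

1. The parity of the past part of channel $0$ in the current cell. This is one bit.
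2. The parity of the past part of each set of the current long glyph that the cut splits. Pins introduced at the same step of the recursion lie in disjoint intervals, and those of the last step are single sites. Including the data set, this is at most $3r+2$ bits.
3. The known bits of the one partly known block of the frame, if there is one. This is at most $r$ bits.
4. The variable $U$ of each pair in the current frame whose block $x$ is known. By Eq. (9), these have total entropy at most $r+3$.

Hence
$$C_\mu(P)\le\sum_{r\ge2}w_r\big[\log(\ell_r/w_r)+5r+6\big]<\infty.$$

*Memory of $P'$.* Condition on a type and on a position after the header; the past determines both. Call a pair *pending* if its block $x$ is encoded wholly in the past and its block $y$ wholly in the future. By Eq. (10), the causal state determines $\chi(x)$ for every pending pair, and these are independent fair bits.

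Suppose site $0$ lies in the $p$th of the $2N$ equally long encoded blocks. At least $p-1$ pairs are pending if $p\le N$, and at least $2N-p$ if $p>N$. The average of these counts is $(N-1)/2$. The header occupies less than half the tile, so
$$C_\mu(P')\ge\sum_{r\ge2}2^{1-r}\,\frac{2^r-1}{4}=\infty.\qquad ∎$$

Finally, we note the limits of these results. The binary processes have a hidden period and are not mixing, and we have not shown that two letters give the whole interval of Theorem 1. The couplings of Theorem 2 are not reflection symmetric. All the constructions are one-dimensional. They say nothing against measures, such as correlation functions, that depend on which configuration carries which probability.

In summary, the over-universality identified in Ref. [1] extends from functions of one entropy to functions of all marginal entropies, of every order. It occurs in equilibrium at every temperature, and it occurs for two-state spins. With three letters, complete knowledge of these entropies can imply nothing about the stored information beyond $C_\mu\ge\mathbf E$.

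---

[1] J. P. Crutchfield, D. P. Feldman, and C. R. Shalizi, "Comment on 'Simple measure for complexity'," Santa Fe Institute Working Paper 99-06-040 (1999); Phys. Rev. E **62**, 2996 (2000).

[2] J. S. Shiner, M. Davison, and P. T. Landsberg, Phys. Rev. E **59**, 1459 (1999).

[3] D. P. Feldman and J. P. Crutchfield, Phys. Lett. A **238**, 244 (1998).

[4] J. P. Crutchfield and K. Young, Phys. Rev. Lett. **63**, 105 (1989).

[5] C. R. Shalizi and J. P. Crutchfield, J. Stat. Phys. **104**, 817 (2001).

[6] G. R. Kumar, C. T. Li, and A. El Gamal, "Exact common information," arXiv:1402.0062.

[7] J. P. Crutchfield, C. J. Ellison, and J. R. Mahoney, Phys. Rev. Lett. **103**, 094101 (2009).

[8] C. J. Ellison, J. R. Mahoney, R. G. James, J. P. Crutchfield, and J. Reichardt, "Information symmetries in irreversible processes," arXiv:1107.2168.

[9] R. G. James and J. P. Crutchfield, Entropy **19**, 531 (2017).

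[10] "Equal entropy, unequal memory: Decision compatibility and an exact random-access counterexample," arXiv:2612.50709.

[11] N. F. Travers and J. P. Crutchfield, "Infinite excess entropy processes with countable-state generators," arXiv:1111.3393.

[12] E. Kushilevitz and N. Nisan, *Communication Complexity* (Cambridge University Press, 1997).

[13] P. Baudot, M. Tapia, D. Bennequin, and J.-M. Goaillard, "Topological information data analysis," arXiv:1907.04242.
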